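\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\Prod}{\mathsf{Prod}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\E}{{\mathsf E}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\proj}{{\mathsf{proj}}}
\newcommand{\inj}{{\mathsf{inj}}}
\newcommand{\mx}{{\mathsf{max}}}
\newcommand{\op}{{\mathsf{op}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $\infty$-Tilting-Cotilting Correspondence]
{A Short Proof of the $\infty$-Tilting-Cotilting Correspondence}
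\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Positselski--\v S\v tov\'\i\v cek
correspondence between $\infty$-tilting and $\infty$-cotilting objects in
abelian categories.  A computation with one projective resolution shows that
the tilting adjunction interchanges the two conditions defining the maximal
$\infty$-tilting and $\infty$-cotilting classes.  The equivalence of these
classes and the cotilting property follow at once.  We also deduce the
correspondence between $\infty$-tilting and $\infty$-cotilting pairs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A tilting object $T$ in an abelian category $\A$ gives rise to a second abelian
category $\B$, and the functor $\Hom_\A(T,-)$ identifies a part of $\A$ with a
part of $\B$.  Positselski and \v S\v tov\'\i\v cek \cite{PS} showed that this
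needs neither finite generation nor finite projective dimension of $T$.  Their
main theorem \cite[Theorems~2.3--2.4 and Corollary~2.5]{PS} is a bijection
between triples $(\A,J,T)$ and $(\B,P,W)$.  Here $\A$ and $\B$ are complete,
cocomplete abelian categories, $J$ is an injective cogenerator, $P$ is a
projective generator, $T$ is $\infty$-tilting and $W$ is $\infty$-cotilting.
Corresponding triples are linked by an equivalence of exact categories
$\E_\mx(T)\simeq\F_\mx(W)$.

The purpose of this paper is to prove that theorem, in its full generality, by
a simpler argument.  Each of the two classes is defined by an $\Ext$-vanishing
condition together with a resolution condition.  We show that the resolution
condition on one side is the $\Ext$-vanishing condition on the other side plus
the invertibility of an adjunction morphism (Lemma~\ref{exchange}).  Both
classes are then described by the same three conditions, so they are
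equivalent.  Moreover, the assertions ``$T$ is $\infty$-tilting'' and
``$W$ is $\infty$-cotilting'' become the same assertion.

\medskip

Let us place this among earlier results.  Finitely generated tilting modules of
infinite projective dimension are due to Wakamatsu \cite{Wak1,Wak2}, and the
correspondence for big tilting objects of finite projective dimension was
obtained in \cite{PS0}.  The proof in \cite{PS} first establishes closure
properties of $\E_\mx(T)$ by inductive constructions of resolutions.  It then
proves that $\Hom_\A(T,-)$ is fully faithful on this class, compares the $\Ext$
groups of $\A$, $\E_\mx(T)$ and $\B$, reconstructs $\A$ from $\B$, and applies
the dual results to obtain essential surjectivity.  Enomoto \cite{En} treats
skeletally small exact categories by a similar embedding method.  In the
argument below there is no induction and no $\Ext$ group of an exact
subcategory, and full faithfulness and essential surjectivity need no separate
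proofs.

The idea of trading a resolution for reflexivity and a vanishing condition is
not new.  I take it from the theory of totally reflexive modules \cite{AB} and
of Auslander and Bass classes.  For a semidualizing bimodule, versions of
Lemma~\ref{exchange} are due to Holm and White \cite[Theorem~2 and
Section~6]{HW} and to Tang and Huang \cite[Section~3]{TH}.  Sauter \cite{Sa} has
related criteria, in terms of $\operatorname{Tor}$, for subcategories of exact
categories.  Celikbas and Holm \cite{CH} study the analogues of Auslander and
Bass classes for an arbitrary adjunction.  What is contributed here is a direct
proof of the lemma for big objects, using only the generator $P$ and the
cogenerator $J$, and the derivation of the whole correspondence from it.

\medskip

In Section~\ref{adjunction-secn} we construct the tilted category and the
adjunction.  Section~\ref{correspondence-secn} contains the proof of the main
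theorem, and Section~\ref{pairs-secn} extends it to pairs.  Only elementary
category theory and homological algebra are used; no result of \cite{PS} or of
the other cited papers is assumed.  We do not revisit the coderived categories,
t-structures and examples of \cite[Sections~4--6]{PS}.

\section{The Adjoint Pair Attached to an Object}
\label{adjunction-secn}

Subcategories are full and closed under isomorphisms.  We write $\Add(M)$ for
the direct summands of the copowers $M^{(X)}$ of an object $M$, and $\Prod(M)$
for the direct summands of its powers $M^X$.  The subcategories of injective and
projective objects are denoted by $\A_\inj$ and $\B_\proj$.

Let $\Phi\colon\B\rarrow\A$ be left adjoint to $\Psi\colon\A\rarrow\B$, where
$\A$ and $\B$ are abelian.  Call $A\in\A$ \emph{reflexive} if the counit
$\varepsilon_A\colon\Phi\Psi A\rarrow A$ is invertible, and $B\in\B$
\emph{reflexive} if the unit $\eta_B\colon B\rarrow\Psi\Phi B$ is invertible.
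Reflexivity passes to direct summands.  The triangle identities
$\Psi(\varepsilon_A)\circ\eta_{\Psi A}=1$ and
$\varepsilon_{\Phi B}\circ\Phi(\eta_B)=1$ show that both functors preserve
reflexivity.  Hence they restrict to mutually inverse equivalences
\begin{equation}\label{reflexive}
 \{\text{reflexive objects of }\B\}\simeq\{\text{reflexive objects of }\A\}.
\end{equation}
Suppose that both categories are cocomplete, that $\B$ has a projective
generator $P$, and that all projective objects of $\B$ are reflexive.  Since
$\Phi(P^{(X)})\simeq(\Phi P)^{(X)}$, the equivalence \eqref{reflexive} then
restricts to
\begin{equation}\label{proj-add}
 \B_\proj=\Add(P)\simeq\Add(\Phi P).
\end{equation}

The next proposition is the case of \cite[Theorem~1.1]{PS} that we need.  The
category in it goes back to Freyd \cite{Fr}.  Its description by
product-preserving functors is also well known (cf.\ \cite{Kra} and
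\cite[Chapter~6]{Ne}).

\begin{prop}\label{tilted}
\textup{(a)} Let $\A$ be a cocomplete abelian category and $T\in\A$.  There is a
complete, cocomplete abelian category $\B$ with a projective generator $P$, and
a functor $\Phi\colon\B\rarrow\A$ with a right adjoint $\Psi$, such that
$\Phi P\simeq T$ and all projective objects of $\B$ are reflexive.  For any
other such triple $(\B',P',\Phi')$, there is an equivalence
$H\colon\B'\rarrow\B$ with $HP'\simeq P$ and $\Phi H\simeq\Phi'$.

\textup{(b)} Let $\B$ be a complete abelian category and $W\in\B$.  There is a
complete, cocomplete abelian category $\A$ with an injective cogenerator $J$,
and a functor $\Psi\colon\A\rarrow\B$ with a left adjoint $\Phi$, such that
$\Psi J\simeq W$ and all injective objects of $\A$ are reflexive.  The triple
$(\A,J,\Psi)$ is unique in the same sense.
\end{prop}

\begin{proof}
By duality, it suffices to prove (a).  Let $\B$ be the category of additive
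contravariant functors $M$ from $\Add(T)$ to abelian groups which take
coproducts to products.  Products of abelian groups are exact, so $\B$ is a
complete abelian category, with objectwise kernels, cokernels and products.
Evaluation at $T$ is exact, and it is faithful because $M(T^{(X)})=M(T)^X$.  In
particular, the $\Hom$ groups of $\B$ are sets.

Put $\Psi A=\Hom_\A(-,A)|_{\Add(T)}$.  The Yoneda lemma gives
\begin{equation}\label{yoneda}
 \Hom_\B(\Psi T',M)\simeq M(T')\qquad\text{for $T'\in\Add(T)$, \ $M\in\B$}.
\end{equation}
Thus $\Psi|_{\Add(T)}$ is fully faithful, preserves coproducts and has
projective values, and $P=\Psi T$ is a generator.  So every $M\in\B$ is the
cokernel of $\Psi(f)$ for some morphism $f\colon T_1\rarrow T_0$ in $\Add(T)$.
Taking coproducts of such presentations shows that $\B$ is cocomplete.  By
\eqref{yoneda},
\[
 \Hom_\B(M,\Psi A)\simeq\ker\Hom_\A(f,A)\simeq\Hom_\A(\coker f,A)
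\]
naturally in $A$, so $\Psi$ has a left adjoint $\Phi$.  Again by
\eqref{yoneda}, the map $\Hom_\A(T',A)\rarrow\Hom_\B(\Psi T',\Psi A)$ is
bijective for all $A\in\A$ and $T'\in\Add(T)$, which says that
$\varepsilon_{T'}$ is invertible.  Hence $\Phi P\simeq T$, and the objects
$P^{(X)}=\Psi(T^{(X)})$ and their summands are reflexive.

Let $(\B',P',\Phi')$ be another triple, with right adjoint $\Psi'$.  By
\eqref{proj-add}, $\Psi'$ restricts to an equivalence
$\Add(T)\simeq\B'_\proj$, and both subcategories are closed under coproducts.
So $H(B')=\Hom_{\B'}(\Psi'(-),B')$ defines an exact functor $\B'\rarrow\B$.
Since $\Phi'\Psi'$ is isomorphic to the identity on $\Add(T)$, adjunction gives
$H\Psi'\simeq\Psi$.  In particular, $HP'\simeq P$ and $H$ restricts to an
equivalence $\B'_\proj\simeq\B_\proj$.  In both categories, objects are
cokernels of morphisms between projectives, and morphisms are homotopy classes
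of maps between such presentations.  Therefore $H$ is an equivalence.  Passing
to left adjoints in $H\Psi'\simeq\Psi$ gives $\Phi H\simeq\Phi'$.
\end{proof}

We denote the categories in (a) and (b) by $\sigma_T(\A)$ and $\pi_W(\B)$.  By
\eqref{proj-add}, $\Phi$ is a right exact functor identifying the projective
objects of $\sigma_T(\A)$ with $\Add(T)$, and dually in (b).  So these are the
categories and functors used in \cite{PS}.

\section{The Correspondence for Objects}
\label{correspondence-secn}

From now on, $\A$ and $\B$ are complete, cocomplete abelian categories, $J\in\A$
is an injective cogenerator, and $P\in\B$ is a projective generator.  For an
additive functor $G$, a complex is called \emph{$G$-exact} if $G$ takes it to an
exact complex.  For $T\in\A$ and $W\in\B$, put
\begin{align*}
 T^\perp&=\{A\in\A\mid\Ext^i_\A(T,A)=0\text{ for all }i>0\},\\
 {}^\perp W&=\{B\in\B\mid\Ext^i_\B(B,W)=0\text{ for all }i>0\}.
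\end{align*}

We recall the definitions from \cite[Section~2]{PS}.  The subcategory
$\E_\mx(T)$ consists of the objects $A\in\A$ such that
\begin{itemize}
\item[(E1)] $A\in T^\perp$;
\item[(E2)] there is an exact and $\Hom_\A(T,-)$-exact sequence
\[
 \dotsb\rarrow T_1\rarrow T_0\rarrow A\rarrow0,\qquad T_j\in\Add(T).
\]
\end{itemize}
The object $T$ is \emph{$\infty$-tilting} if all its copowers lie in $T^\perp$
and $\A_\inj\subset\E_\mx(T)$.  Objects of $\Add(T)$ satisfy (E2) trivially, so
\begin{equation}\label{tilting-def}
 T\text{ is $\infty$-tilting}\iff\Add(T)\cup\A_\inj\subset\E_\mx(T).
\end{equation}

Dually, $\F_\mx(W)$ consists of the objects $B\in\B$ such that
\begin{itemize}
\item[(F1)] $B\in{}^\perp W$;
\item[(F2)] there is an exact and $\Hom_\B(-,W)$-exact sequence
\[
 0\rarrow B\rarrow W^0\rarrow W^1\rarrow\dotsb,\qquad W^j\in\Prod(W).
\]
\end{itemize}
The object $W$ is \emph{$\infty$-cotilting} if all its powers lie in
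${}^\perp W$ and $\B_\proj\subset\F_\mx(W)$.  Thus
\begin{equation}\label{cotilting-def}
 W\text{ is $\infty$-cotilting}\iff\B_\proj\cup\Prod(W)\subset\F_\mx(W).
\end{equation}

\medskip

In the next two lemmas, $\Phi\colon\B\rarrow\A$ is any functor with a right
adjoint $\Psi$, and $T=\Phi P$, $W=\Psi J$.  This setting is self-dual: replace
$(\A,\B,\Phi,\Psi,J,P)$ by $(\B^\op,\A^\op,\Psi^\op,\Phi^\op,P,J)$.  We have
\[
 \Hom_\A(T,-)\simeq\Hom_\B(P,\Psi(-)),\qquad
 \Hom_\B(-,W)\simeq\Hom_\A(\Phi(-),J).
\]
The functors $\Hom_\B(P,-)$ and $\Hom_\A(-,J)$ are exact and faithful.  Hence
\emph{$\Hom_\A(T,-)$-exact means $\Psi$-exact, and $\Hom_\B(-,W)$-exact means
$\Phi$-exact}.

\begin{lem}\label{exchange}
\textup{(a)} Assume that the projective objects of $\B$ are reflexive.  Then
$A\in\A$ satisfies \textup{(E2)} if and only if $A$ is reflexive and
$\Psi A\in{}^\perp W$.

\textup{(b)} Assume that the injective objects of $\A$ are reflexive.  Then
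$B\in\B$ satisfies \textup{(F2)} if and only if $B$ is reflexive and
$\Phi B\in T^\perp$.
\end{lem}

\begin{proof}
We prove (a); part (b) is its dual.  By \eqref{proj-add}, the complexes
$T_\bullet\rarrow A$ with $T_j\in\Add(T)$ are, up to isomorphism, the complexes
\begin{equation}\label{complex}
 \dotsb\rarrow\Phi P_1\rarrow\Phi P_0\rarrow A\rarrow0
\end{equation}
obtained by adjunction from complexes $P_\bullet\rarrow\Psi A$ with projective
$P_j$.  Applying $\Psi$ to \eqref{complex} gives back
$P_\bullet\rarrow\Psi A$.  So (E2) says that \eqref{complex} is exact for some
projective resolution $P_\bullet$ of $\Psi A$.

Take any projective resolution.  As $\Phi$ is right exact,
$H_0(\Phi P_\bullet)=\Phi\Psi A$, and the induced morphism to $A$ is
$\varepsilon_A$.  Thus \eqref{complex} is exact at $\Phi P_0$ and at $A$ if and
only if $A$ is reflexive.  Furthermore,
\[
 \Hom_\A(H_i(\Phi P_\bullet),J)\simeq H^i\Hom_\B(P_\bullet,W)
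 =\Ext^i_\B(\Psi A,W).
\]
So \eqref{complex} is exact at all its other terms if and only if
$\Psi A\in{}^\perp W$.
\end{proof}

Under the assumptions of parts (a) and (b), respectively, we obtain
\begin{align}
 \E_\mx(T)&=\{A\in\A\text{ reflexive}\mid
   A\in T^\perp,\ \Psi A\in{}^\perp W\},\label{E-formula}\\
 \F_\mx(W)&=\{B\in\B\text{ reflexive}\mid
   \Phi B\in T^\perp,\ B\in{}^\perp W\}.\label{F-formula}
\end{align}

\begin{lem}\label{two-of-three}
\textup{(a)} Assume that the projective objects of $\B$ are reflexive.  If two
terms of a $\Psi$-exact short exact sequence in $\A$ belong to $\E_\mx(T)$, then
so does the third.

\textup{(b)} Assume that the injective objects of $\A$ are reflexive.  If two
terms of a $\Phi$-exact short exact sequence in $\B$ belong to $\F_\mx(W)$, then
so does the third.
\end{lem}

\begin{proof}
Again it suffices to prove (a), and we use \eqref{E-formula}.  Let
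$S=(0\to A'\to A\to A''\to0)$ be the sequence.  The exact sequence $\Psi S$ is
$\Phi$-exact.  Indeed, if $A''\in\E_\mx(T)$, then $\Ext^1_\B(\Psi A'',W)=0$.
Otherwise $A'$ and $A$ are reflexive, so $\Phi\Psi A'\rarrow\Phi\Psi A$ is a
monomorphism.  By the five lemma applied to $\Phi\Psi S\rarrow S$, the third
term is reflexive.  Finally, $\Hom_\A(T,S)$ and $\Hom_\B(\Psi S,W)$ are exact,
so in both long exact sequences of $\Ext$ the connecting map from degree $0$ to
degree $1$ vanishes.  Hence the third term inherits both vanishing conditions.
\end{proof}

\begin{thm}\label{tilting-to-cotilting}
Let $\A$ be a complete, cocomplete abelian category with an injective
cogenerator $J$, and let $T\in\A$ be $\infty$-tilting.  Take $\B=\sigma_T(\A)$,
$P$, $\Phi$ and $\Psi$ as in Proposition~\textup{\ref{tilted}(a)}.

Then $W=\Psi J$ is an $\infty$-cotilting object of $\B$.  The subcategories
$\E_\mx(T)\subset\A$ and $\F_\mx(W)\subset\B$ are closed under extensions, and
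$\Psi$ and $\Phi$ restrict to mutually inverse equivalences of exact categories
between them.  Under these equivalences, $T$ corresponds to $P$ and $J$ to $W$.
\end{thm}

\begin{proof}
The projective objects of $\B$ are reflexive by construction.  The injective
objects of $\A$ satisfy (E2), so they are reflexive by
Lemma~\ref{exchange}(a).  Hence both \eqref{E-formula} and \eqref{F-formula}
hold, and they show that \eqref{reflexive} restricts to an equivalence
$\E_\mx(T)\simeq\F_\mx(W)$.

By \eqref{proj-add} and its dual, this equivalence matches $\Add(T)$ with
$\B_\proj$ and $\A_\inj$ with $\Prod(W)$; it takes $T$ to $P$ and $J$ to $W$.
So it turns the inclusion in \eqref{tilting-def} into the one in
\eqref{cotilting-def}, and $W$ is $\infty$-cotilting.

A short exact sequence in $\A$ whose first term lies in $T^\perp$ is
$\Psi$-exact.  Therefore $\E_\mx(T)$ is closed under extensions, by
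Lemma~\ref{two-of-three}(a), and $\Psi$ is exact on it.  Dually, $\F_\mx(W)$ is
closed under extensions and $\Phi$ is exact on it.
\end{proof}

\begin{thm}\label{cotilting-to-tilting}
Let $\B$ be a complete, cocomplete abelian category with a projective generator
$P$, and let $W\in\B$ be $\infty$-cotilting.  Take $\A=\pi_W(\B)$, $J$, $\Psi$
and $\Phi$ as in Proposition~\textup{\ref{tilted}(b)}.

Then $T=\Phi P$ is an $\infty$-tilting object of $\A$.  The subcategories
$\F_\mx(W)$ and $\E_\mx(T)$ are closed under extensions, and $\Phi$ and $\Psi$
restrict to mutually inverse equivalences of exact categories between them.
Under these equivalences, $P$ corresponds to $T$ and $W$ to $J$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{tilting-to-cotilting} to $\B^\op$.
\end{proof}

Two triples are called \emph{equivalent} if there is an equivalence of their
categories which matches the distinguished objects up to isomorphism.

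\begin{cor}\label{bijection}
Theorems~\textup{\ref{tilting-to-cotilting}}
and~\textup{\ref{cotilting-to-tilting}} define mutually inverse bijections
between the equivalence classes of
\begin{enumerate}
\item triples $(\A,J,T)$, with $\A$ a complete, cocomplete abelian category, $J$
an injective cogenerator and $T$ an $\infty$-tilting object;
\item triples $(\B,P,W)$, with $\B$ a complete, cocomplete abelian category, $P$
a projective generator and $W$ an $\infty$-cotilting object.
\end{enumerate}
\end{cor}

\begin{proof}
Both constructions respect equivalence, by the uniqueness in
Proposition~\ref{tilted}.  Let $(\B,P,W)$ be obtained from $(\A,J,T)$.  We saw
that the injective objects of $\A$ are reflexive, so $(\A,J,\Psi)$ has the
properties listed in Proposition~\ref{tilted}(b).  Hence there is an equivalence
$\A\simeq\pi_W(\B)$ compatible with $J$ and $\Psi$.  It is then compatible with
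the left adjoint $\Phi$, and so with $T=\Phi P$.  The other composition is
handled dually.
\end{proof}

\begin{rem}
Computing with resolutions gives
\[
 \Hom_\B(P,R^i\Psi(A))\simeq\Ext^i_\A(T,A),\qquad
 \Hom_\A(L_i\Phi(B),J)\simeq\Ext^i_\B(B,W).
\]
So the right-hand sides of \eqref{E-formula} and \eqref{F-formula} are the
classes of $0$-cofixed and $0$-fixed objects of \cite[Definition~3.7]{CH}.  The
equivalence of those classes and their closure under extensions are the formal
facts recorded in \cite[Theorem~3.8 and Lemma~3.9]{CH}.  It is
Lemma~\ref{exchange} that connects them with $\infty$-tilting theory.

Lemma~\ref{two-of-three} takes the place of \cite[Lemma~2.1(a--c)]{PS}, and
closure under direct summands is evident from \eqref{E-formula}.  The lemma in
\cite{PS} does not require an injective cogenerator.  Ours uses one, and the
main theorem always provides it.
\end{rem}

\section{The Correspondence for Pairs}
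\label{pairs-secn}

An \emph{$\Add(T)$-precover} of $A\in\A$ is a morphism $t\colon T'\rarrow A$
with $T'\in\Add(T)$ such that $\Hom_\A(T,t)$ is surjective.  Every morphism from
an object of $\Add(T)$ to $A$ then factors through $t$.  One example is the
canonical morphism $T^{(\Hom_\A(T,A))}\rarrow A$.  Following
\cite[Section~3]{PS}, an object $T$ and a subcategory $\E\subset\A$ form an
\emph{$\infty$-tilting pair} if
\begin{itemize}
\item[(i)] $\A_\inj\subset\E$;
\item[(ii)] $\Add(T)\subset\E$;
\item[(iii)] $\Ext^1_\A(T,E)=0$ for every $E\in\E$;
\item[(iv)] extensions and cokernels of monomorphisms between objects of $\E$
lie in~$\E$;
\item[(v)] all $\Add(T)$-precovers of objects of $\E$ are epic, and their
kernels lie in~$\E$.
\end{itemize}
An \emph{$\infty$-cotilting pair} $(W,\F)$ in $\B$ is an $\infty$-tilting pair
in $\B^\op$.

A subcategory of an exact category has the \emph{two-out-of-three property} if,
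whenever it contains two terms of an admissible short exact sequence, it
contains the third.  The following lemma makes precise an observation at the end
of the proof of \cite[Proposition~3.4]{PS}; the argument for kernels comes from
that proof.

\begin{lem}\label{pairs}
\textup{(a)} $(T,\E)$ is an $\infty$-tilting pair if and only if
$\Add(T)\cup\A_\inj\subset\E\subset\E_\mx(T)$ and $\E$ has the two-out-of-three
property in $\E_\mx(T)$.  In this case $T$ is $\infty$-tilting.

\textup{(b)} $(W,\F)$ is an $\infty$-cotilting pair if and only if
$\B_\proj\cup\Prod(W)\subset\F\subset\F_\mx(W)$ and $\F$ has the
two-out-of-three property in $\F_\mx(W)$.  In this case $W$ is
$\infty$-cotilting.
\end{lem}

\begin{proof}
We prove (a).  The inclusions imply that $T$ is $\infty$-tilting, by
\eqref{tilting-def}, so $\E_\mx(T)$ is an exact category whenever they hold.

Assume (i--v) and let $E\in\E$.  The cosyzygies of $E$ lie in $\E$ by (i) and
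(iv), so (iii) gives (E1).  Repeated use of (v) gives (E2).  This proves the
inclusions.  In view of (iv), it remains to consider an exact sequence
$0\to E'\to E\to E''\to0$ in $\E_\mx(T)$ with $E,E''\in\E$.  Choose a precover
$T_0\rarrow E$.  As $\Ext^1_\A(T,E')=0$, the composition $T_0\rarrow E''$ is
also a precover.  Their kernels $Z\subset Z''$ lie in $\E$ by (v), so
$E'\simeq Z''/Z$ lies in $\E$ by (iv).

Conversely, the inclusions give (i--iii).  Apply Lemma~\ref{two-of-three}(a)
with $\B=\sigma_T(\A)$.  Together with the two-out-of-three property, it shows
that if two terms of a $\Hom_\A(T,-)$-exact short exact sequence in $\A$ lie in
$\E$, then so does the third.  This gives (iv), because of (iii).  It also gives
(v): a precover of $E\in\E$ is epic, since the epimorphism $T_0\rarrow E$ from
(E2) factors through it.
\end{proof}

\begin{cor}\label{pairs-bijection}
Let $(\A,J,T)$ and $(\B,P,W)$ correspond under
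Corollary~\textup{\ref{bijection}}.  Then $\E\mapsto\Psi(\E)$ and
$\F\mapsto\Phi(\F)$ are mutually inverse bijections between the
$\infty$-tilting pairs $(T,\E)$ and the $\infty$-cotilting pairs $(W,\F)$.
Consequently, equivalence classes of quadruples $(\A,\E,T,J)$ correspond
bijectively to equivalence classes of quadruples $(\B,\F,P,W)$.  Corresponding
classes $\E$ and $\F$ are equivalent as exact categories, and so their derived
categories $\D(\E)$ and $\D(\F)$ are triangle equivalent.
\end{cor}

\begin{proof}
The exact equivalence $\E_\mx(T)\simeq\F_\mx(W)$ matches $\Add(T)\cup\A_\inj$
with $\B_\proj\cup\Prod(W)$.  Hence it turns the conditions of
Lemma~\ref{pairs}(a) into those of Lemma~\ref{pairs}(b), and it restricts to an
exact equivalence $\E\simeq\F$.  The assertion about quadruples follows from
Corollary~\ref{bijection}.
\end{proof}

This recovers \cite[Proposition~3.4 and Corollary~3.5]{PS}.

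\end{document}
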